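# Latin hypercube and random designs are order-optimal for large-scale computer experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computer experiments are commonly run on a Latin hypercube or on independent random sites and then emulated with a product kernel. We prove that, for kernels of finite smoothness in any dimension $d\ge2$, this practice is optimal up to a constant factor. With high probability, the worst-case $L_2$ error, the integrated kriging variance and the maximum kriging variance all have the smallest order that any design can achieve. Earlier bounds for independent sites lost a power of $\log n$, a loss which is unavoidable when $d=1$. The same designs support a multi-step emulator with optimal nominal error, condition number at most three and cost $O(n\log^d n)$. The proofs rest on a new matrix concentration inequality without the usual logarithmic factor.

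*AMS subject classifications.* Primary 41A25; secondary 62K99, 60B20, 65D15.

*Key words and phrases.* Computer experiment, emulation, Latin hypercube, Gaussian process, mixed smoothness, random information, nonbacktracking operator.

## 1. Introduction

A computer experiment studies a real system by running a simulation code at chosen inputs. Because runs are costly, the code $f$ is evaluated on a design $X=\{x_1,\dots,x_n\}\subset\Omega=[0,1)^d$ and replaced elsewhere by an emulator. The customary design is a Latin hypercube [18]. The customary emulator is the Gaussian process, or kriging, interpolator
$$
\mathcal Pf(x)=\sum_{i=1}^n\alpha_i\Phi(x-x_i),\qquad A_X\alpha=f|_X,\qquad A_X=\{\Phi(x_i-x_k)\},
$$
where $\Phi$ is a product of univariate correlation functions [22]. For product Matérn and power exponential kernels, the *native space*, or reproducing kernel Hilbert space, of $\Phi$ is a Sobolev space of mixed smoothness $s>1/2$.

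Haaland and Qian [12] asked how an emulator can remain accurate when $n$ is large. They distinguished the *nominal* error of exact arithmetic from the *numeric* error of computation, and bounded both for the multi-step method of [11]. They recommended nested designs with well-separated sites, small holes and uniform projections. Their nominal bounds, like those in [2, 27], depend on the radius of the largest hole, which is never below a multiple of $n^{-1/d}$. Such bounds do not determine which designs are best for product kernels. The classical theory of Latin hypercubes concerns integration [20, 24] and does not determine this either.

Much is known from approximation theory. No design gives a worst-case $L_2$ error of smaller order than $n^{-s}(\log n)^{s(d-1)}$. Sparse grids, brought to computer experiments in [21], give kriging variances of the best order, but Smolyak's algorithm on them loses a factor $(\log n)^{(d-1)/2}$ in $L_2$; see [10]. For independent uniform sites, Krieg and Ullrich [16] obtained $n^{-s}(\log n)^{sd}$; see also [14]. Following [19], Dolbeault, Krieg and Ullrich [9] showed that some design attains the lower bound. They extracted it from a larger random sample by means of the solution of the Kadison–Singer problem [17]. Constructive selection procedures appear in [3, 8]. To our knowledge, it has remained open whether any selection is needed for these spaces. The survey [23] discusses when independent sampling is optimal. For isotropic Hilbert–Sobolev spaces, and hence for $d=1$, it is not optimal in $L_2$ [15].

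Here we show that no selection is needed when $d\ge2$. Independent sites and ordinary Latin hypercubes attain the lower bound, and they also minimize the integrated and maximum kriging variance up to constants (Theorem 5.2). This gives a proof of the result of [9] for these spaces that does not use [17]. We also give an emulator on these designs which has optimal nominal error, is uniformly well conditioned and has nearly linear cost (Theorems 4.2 and 5.3).

The main step is Theorem 4.1. It states that a hyperbolic cross space of dimension $D$ is stably sampled by $O(D)$ random sites, where the standard matrix inequalities [25] require $D\log D$. The sharper inequalities of [7] do not apply directly, because a single summand here is comparable in norm to the whole fluctuation. We use the nonbacktracking method from the theory of sparse random matrices [4, 5], together with a new estimate for cycles of dyadic boxes. The passage from matrix bounds to error bounds follows [16].

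## 2. Designs and emulators

The following is assumed throughout.

**Assumption 1.** The dimension is $d\ge2$, and $\Phi(x)=\prod_{\nu=1}^d\phi_\nu(x_\nu)$. Each $\phi_\nu$ is even, continuous and integrable, with Fourier transform between two positive multiples of $(1+\omega^2)^{-s}$, where $s>1/2$.

For $\sigma>1/2$, let $H^\sigma_{\rm mix}$ be the Hilbert tensor product of $d$ copies of the Sobolev space $H^\sigma(0,1)$, with norm $\|\cdot\|_{(\sigma)}$. Its elements are bounded and continuous. The native space of $\Phi$ on $\Omega$ is $H^s_{\rm mix}$, and its norm $\|\cdot\|_\Phi$ is equivalent to $\|\cdot\|_{(s)}$ [26, Chapter 10].

We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L_2$ and supremum norms on $\Omega$, and $\|g\|_X^2=n^{-1}\sum_ig(x_i)^2$. The last notation is also used for data vectors. The Euclidean norm is $|\cdot|$, the spectral norm is $\|\cdot\|$, and $[\xi]_q=(\mathbb E|\xi|^q)^{1/q}$. Constants $c,C>0$ may depend on $d$, the kernel and the fixed parameters $r,\kappa,\sigma,\beta,K$ below. They never depend on $n$, $m$ or $f$.

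**Definition 2.** A *random design* of size $n\ge2$ is either a sample of $n$ independent uniform points in $\Omega$ or a Latin hypercube. In the latter, the $\nu$th coordinate of $x_i$ is $(\pi_\nu(i)-\xi_{i\nu})/n$. The $\pi_\nu$ are uniform random permutations of $\{1,\dots,n\}$, the $\xi_{i\nu}$ are uniform on $(0,1]$, and all are independent.

A *box of shape* $j\in\mathbb N_0^d$ is a product of half-open dyadic intervals of lengths $2^{-j_1},\dots,2^{-j_d}$. For $m\ge1$ put
$$
\mathcal J_m=\{j:|j|_1=m\},\qquad M=(m+1)^{d-1},\qquad D_m=2^m(m+1)^{d-1}.
$$
Every point lies in exactly $\operatorname{card}\mathcal J_m\le M$ boxes of volume $2^{-m}$.

**Definition 3.** A vector $\psi$ of real functions, orthonormal in $L_2(\Omega)$, is a *box system* of level $m$ with constant $\kappa\ge1$ if it splits into subvectors $\psi_R$, possibly empty and indexed by the boxes of volume $2^{-m}$, such that
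$$
|\psi_R(x)|^2\le\kappa2^m1_R(x)\qquad\text{for all }x.
$$

Integration shows that $\psi_R$ has at most $\kappa$ components, so $\psi$ has at most $\kappa D_m$.

The system used for emulation is built from Alpert's multiwavelets [1]. Fix an integer $r>s$. For $l\ge0$, let $\Pi_l$ project $L_2(0,1)$ orthogonally onto the piecewise polynomials of degree less than $r$ on the dyadic intervals of length $2^{-l-1}$. Put $\Delta_0=\Pi_0$, $\Delta_l=\Pi_l-\Pi_{l-1}$ and $\Delta_j=\Delta_{j_1}\otimes\cdots\otimes\Delta_{j_d}$. The *hyperbolic cross space* is
$$
\mathcal V_m=\bigoplus_{|j|_1\le m}\operatorname{ran}\Delta_j
=\bigoplus_{j\in\mathcal J_m}\operatorname{ran}(\Pi_{j_1}\otimes\Delta_{j_2}\otimes\cdots\otimes\Delta_{j_d}).
$$
The ranges of $\Pi_l$ and $\Delta_l$ have orthonormal bases whose members are each supported on one dyadic interval of length $2^{-l}$. Their sum of squares is at most $r^22^{l+1}$, by comparison with piecewise Legendre polynomials. Thus $\mathcal V_m$ has a basis $\psi$ which is a box system with $\kappa=(2r^2)^d$. In particular,
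$$
\|g\|_\infty\le\sqrt{\kappa D_m}\,\|g\|_2,\qquad g\in\mathcal V_m.\tag{1}
$$

Given $n$ and a constant $K$, let $m(n)$ be the largest $m$ with $KD_m\le n$. For large $n$,
$$
2^{-m(n)}\asymp h_n:=\frac{(\log n)^{d-1}}n,\qquad D_{m(n)}\asymp n,\qquad n\le4^{m(n)}.\tag{2}
$$
For data $y$, the *multi-step emulator* $\mathcal Q^ky=\psi^\top\alpha^k\in\mathcal V_{m(n)}$ is defined by repeated correction of residuals:
$$
\alpha^0=0,\qquad \alpha^k=\alpha^{k-1}+\frac1n\sum_{i=1}^n\psi(x_i)\{y_i-\psi(x_i)^\top\alpha^{k-1}\}.\tag{3}
$$
This is Richardson's iteration for the least squares fit $\mathcal Qy$. Unlike the method of [11, 12], it uses one space at all steps and need not interpolate. Since $\psi(x)$ has at most $\kappa M$ nonzero entries, a step costs $O(n\log^{d-1}n)$ operations.

## 3. Nominal and numeric error

The nominal quality of a design is measured by the worst-case error $e(X)$ and by the kriging variance $v_X(x)$. Since $f\mapsto f-\mathcal Pf$ is the orthogonal projection of the native space onto the functions vanishing on $X$,
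$$
\begin{aligned}
e(X)&=\sup_{\|f\|_\Phi\le1}\|f-\mathcal Pf\|_2=\sup\{\|g\|_2:\|g\|_\Phi\le1,\ g|_X=0\},\\
v_X(x)&=\sup_{\|f\|_\Phi\le1}|f(x)-\mathcal Pf(x)|^2=\sup\{g(x)^2:\|g\|_\Phi\le1,\ g|_X=0\}.
\end{aligned}\tag{4}
$$
No other emulator on $X$ has smaller worst-case errors, because the data do not distinguish $g$ from $-g$. The integral and the supremum of $v_X$ are the two classical design criteria of [22]. The following lower bounds are known [10], and we include the short proof.

**Proposition 3.1.** *Every design with $n\ge2$ sites satisfies $e(X)\ge ch_n^s$ and $\int_\Omega v_X\ge cnh_n^{2s}$.*

*Proof.* Let $\mathcal T_N$ consist of the real trigonometric polynomials of period one whose frequencies satisfy $\prod_\nu(1+|k_\nu|)\le N$. Its dimension has order $N\log^{d-1}N$. The periodic Sobolev space embeds in $H^s(0,1)$, so taking tensor products gives
$$
\|g\|_{(s)}\le CN^s\|g\|_2,\qquad g\in\mathcal T_N.\tag{5}
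$$
Choose $N\le C/h_n$ with $\dim\mathcal T_N\ge2n$. Then $\mathcal T_N$ contains $L_2$-orthonormal functions $g_1,\dots,g_n$ vanishing on $X$. By (4) and (5), $e(X)\ge ch_n^s$ and $v_X(x)\ge ch_n^{2s}\sum_ig_i(x)^2$. Integrating finishes the proof. ∎

Both the numeric error of (3) and the matching upper bounds are governed by the matrix
$$
G=\frac1n\sum_{i=1}^n\psi(x_i)\psi(x_i)^\top .
$$
To see the role of the dimension, take $n=KD_m$ independent sites. A box of volume $2^{-m}$ then holds $K(m+1)^{d-1}$ sites on average. When $d=1$, a fixed fraction of the boxes is empty and $G$ is singular. When $d\ge2$, the average is at least a multiple of the logarithm of the number of boxes, and this obstruction disappears for large $K$. The difficulty is to show that the fluctuations belonging to the many different shapes do not reinforce one another.

## 4. Numeric accuracy

This section shows that $G$ is close to the identity once $n$ is a large multiple of $D_m$. Entries linking boxes of very different shapes are treated first. Entries linking similar shapes need a separate argument. A coupling then transfers the result to Latin hypercubes.

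### 4.1. A deterministic matrix inequality

For symmetric matrices $B_1,\dots,B_n$ of equal size, the *nonbacktracking operator* acts on $n$-tuples of vectors by $(\mathcal Bv)_i=\sum_{k\ne i}B_kv_k$. Let $\varrho(\mathcal B)$ be its spectral radius. The next lemma is a form of the Ihara–Bass argument used in [4, 5].

**Lemma 1.** *If $M>0$ and $\|B_i\|\le M$ for all $i$, then*
$$
\Big\|\sum_iB_i\Big\|\le\varrho(\mathcal B)+2M+3\Big\|\sum_iB_i^2\Big\|^{1/2}.
$$

*Proof.* Put $\tau=\|\sum_iB_i^2\|^{1/2}$ and $z=\varrho(\mathcal B)+2M+\tau$. For real $|h|\le1/z$, the matrix
$$
F(h)=I-\sum_ihB_i(I+hB_i)^{-1}
$$
is symmetric and continuous in $h$, with $F(0)=I$. Suppose that $F(h)u=0$ with $u\ne0$, and put $v_i=(I+hB_i)^{-1}u$. Then $h\sum_kB_kv_k=u=v_i+hB_iv_i$ for each $i$. Hence $h\mathcal Bv=v$, which contradicts $z>\varrho(\mathcal B)$.

It follows that $F(\pm1/z)$ is positive definite. Since $t/(1+t)\ge t-2t^2$ for $|t|\le1/2$, we get $\pm\sum_iB_i\preceq(z+2\tau^2/z)I\preceq(z+2\tau)I$. ∎

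### 4.2. Boxes of distant shapes

In this subsection and the next, the sites are independent and uniform, $\psi$ is a box system of level $m\ge1$, and $n\le4^m$. Put
$$
a=(\kappa2^m)^{-1/2}\psi,\qquad S=\sum_ia(x_i)a(x_i)^\top,\qquad Z=S-\mathbb ES,
$$
$$
\lambda=n2^{-m},\qquad\eta=\sqrt{\lambda M}+M.
$$
Then $|a_R|\le1_R$ and $\mathbb ES=(\lambda/\kappa)I$. The aim is to prove $[\|Z\|]_m\le C\eta$.

Let $U=\lceil C_0\log_2(m+1)\rceil$, where $C_0=C_0(d)$ is fixed in the proof of Lemma 3. For $\gamma\in\{0,1,2\}$, the integers $t\ge0$ with $\lfloor t/U\rfloor\not\equiv\gamma\pmod3$ form *runs* of at most $2U$ consecutive integers. Successive runs are separated by $U$ excluded integers. Call $\psi$ *separated* if there are $\gamma_1,\gamma_2$ such that, for every shape $j$ it uses, $j_1$ lies in a run for $\gamma_1$ and $j_2$ lies in a run for $\gamma_2$. Assume this until Section 4.4.

Fix $\nu\in\{1,2\}$. A *color* $\mathsf c$ is a nonempty set consisting of all $j\in\mathcal J_m$ with $j_\nu$ in a given run. Writing $|\mathsf c|$ for its cardinality,
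$$
\sum_{\mathsf c}|\mathsf c|\le M,\qquad w:=\max_{\mathsf c}|\mathsf c|\le\min\{M,\,2U(m+1)^{d-2}\}.\tag{6}
$$
Let $a_{\mathsf c}$ be $a$ with the components of all other colors set to zero. Let $\mathcal D_\nu$ delete the matrix entries that link different colors. This operation does not increase the spectral norm. We have
$$
Z-\mathcal D_\nu Z=\sum_iB_i,\qquad B_i=\sum_{\mathsf c\ne\mathsf c'}a_{\mathsf c}(x_i)a_{\mathsf c'}(x_i)^\top .
$$
Orthogonality gives $\mathbb EB_i=0$. Also, $B_i$ is the difference of the positive semidefinite matrices $aa^\top$ and $\mathcal D_\nu(aa^\top)$ at $x_i$, each of norm at most $M$. Therefore $\|B_i\|\le M$ and $\sum_iB_i^2\preceq2M(S+\mathcal D_\nu S)$. Lemma 1 yields
$$
\|Z-\mathcal D_\nu Z\|\le\varrho(\mathcal B)+2M+6\sqrt{M\|S\|}.\tag{7}
$$

Let $k_{\mathsf c}(x,y)\le w$ count the shapes in $\mathsf c$ for which $x$ and $y$ share a box. Then $|a_{\mathsf c}(x)^\top a_{\mathsf c}(y)|\le k_{\mathsf c}(x,y)$. If $\vee$ denotes the coordinatewise maximum, then $|j\vee j'|_1=m+|j-j'|_1/2$ on $\mathcal J_m$. Hence
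$$
\int k_{\mathsf c}(x,y)^4\,dy=\sum_{j^1,\dots,j^4\in\mathsf c}2^{-|j^1\vee\cdots\vee j^4|_1}
\le|\mathsf c|2^{-m}\Big(\sum_{z\in\mathbb Z^d}2^{-|z|_1/6}\Big)^3\le C|\mathsf c|2^{-m}.\tag{8}
$$

The next lemma says that each independent cycle which mixes colors costs a factor $2^{-U}$. The rank $\operatorname{rk}F$ of a set of edges is the largest size of a forest in $F$.

**Lemma 2.** *Consider a connected multigraph with $V$ vertices and edge set $E$. Give each edge a shape belonging to some color, let $E_{\mathsf c}$ be the set of edges of color $\mathsf c$, and put*
$$
g=\sum_{\mathsf c}\operatorname{rk}E_{\mathsf c}-(V-1).
$$
*Assign independent uniform points to the vertices. The probability that the ends of every edge share a box of that edge's shape is at most $2^{-m(V-1)-Ug}$.*

*Proof.* Let $E^{\mu,l}$ be the set of edges whose shape has $j_\mu\ge l$. The event requires the $l$th binary digit of coordinate $\mu$ to be constant on each component of $E^{\mu,l}$. Its probability is therefore $2^{-L}$, where $L=\sum_\mu\sum_{l\ge1}\operatorname{rk}E^{\mu,l}$. For any spanning tree $T$,
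$$
L-m(V-1)=\sum_\mu\sum_{l\ge1}\big(\operatorname{rk}E^{\mu,l}-|T\cap E^{\mu,l}|\big),\tag{9}
$$
and every term is nonnegative.

Number the colors in the order of their runs. Choose $T$ greedily in this order, so that $|T\cap E_{\le t}|=\operatorname{rk}E_{\le t}$ for all $t$. Between runs $t$ and $t+1$ lie $U$ values of $l$, for each of which $E^{\nu,l}=E_{>t}$. Each of these contributes to (9) the amount
$$
\operatorname{rk}E_{>t}+\operatorname{rk}E_{\le t}-\operatorname{rk}E
\ \ge\ \operatorname{rk}E_{t+1}+\operatorname{rk}E_{\le t}-\operatorname{rk}E_{\le t+1}.
$$
The inequality is submodularity of rank, applied to $E_{>t}$ and $E_{\le t+1}$. The right-hand sides sum to $g$. ∎

**Lemma 3.** *If $C_0$ is large enough, then $[\varrho(\mathcal B)]_{2m+2}\le C\eta$.*

*Proof.* **Reduction to walks.** Let $W$ be the block matrix with $W_{ik}=\sum B_{i_0}B_{i_1}\cdots B_{i_m}$. The sum is over sequences from $i_0=i$ to $i_m=k$ whose consecutive terms differ. Then $\mathcal B^{m+1}=((\mathbf 1\mathbf 1^\top-I)\otimes I)W$, so
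$$
\varrho(\mathcal B)^{2m+2}\le n^2\|W\|_F^2=n^2\sum\operatorname{tr}\big(B_{i_0}\cdots B_{i_m}\,B_{i_m}\cdots B_{i_{2m}}\big).
$$
The last sum is over closed sequences $i_0,\dots,i_{2m}=i_0$ whose consecutive terms differ. A term has mean zero if some index other than $i_0$ and $i_m$ occurs only once.

Expand the remaining terms in colors and take absolute values. The inner products at the two turning points $i_0$ and $i_m$ each contribute at most $M$ when summed over their colors. Thus
$$
\mathbb E\varrho(\mathcal B)^{2m+2}\le n^2M^2\sum\mathbb E\prod_{t=1}^{2m}k_{\mathsf c_t}(x_{i_{t-1}},x_{i_t}),\tag{10}
$$
where the sum is over the colored closed walks with these properties:

- $i_t\ne i_{t-1}$ for all $t$;
- $\mathsf c_t\ne\mathsf c_{t+1}$ for $1\le t<2m$, $t\ne m$;
- every index other than $i_0$ and $i_m$ occurs at least twice.

Such a walk visits $V\le m+1$ distinct sites.

**Patterns.** Regard the steps as edges on the visited sites. Call each connected component of the steps of one color a *hub*. Let $H$ be the simple bipartite graph joining each hub to its sites. Inserting the hub of each step turns the walk into a closed walk which covers $H$. The *pattern* is this walk, with sites and hubs taken up to relabeling and with colors forgotten.

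The cycle rank of $H$ is the number $g\le2m$ of Lemma 2, computed for the multigraph of steps. Every node of $H$ has degree at least two, except possibly $i_0$ and $i_m$. Call these two sites, and all nodes of degree at least three, *special*. Since $\sum(\deg-2)=2g-2$, there are at most $2g+2$ special nodes, and their degrees sum to at most
$$
b:=6g+2.
$$
Call a site *plain* if neither it nor any of its hubs is special. There are at least $V-b$ plain sites.

**Number of patterns.** The graph $H$ is a subdivision of a multigraph on the special nodes with at most $3g+1$ edges. List the ends and the length of each such edge. This shows that $(H,i_0,i_m)$ has at most $(m+1)^{C(g+1)}$ isomorphism types.

Fix one type. A step leaving a plain site is forced: it uses the hub by which the walk did not arrive, and ends at the other site of that hub. Any other step has at most $b$ choices of hub and destination together. Indeed, a nonspecial site determines the next hub, and a nonspecial hub determines the next site. So the number of choices is at most the total degree of the special nodes among the current site and its hubs.

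Each plain site is left at least twice. Hence the number of patterns with given $V$ and $g$ is at most
$$
(m+1)^{C(g+1)}\,b^{\,2m-2V+2b}.\tag{11}
$$

**Weight of a pattern.** In each hub choose steps forming a spanning tree of that hub. Their union $E$ has $V-1+g$ edges. Choose a spanning tree $T\subset E$ of all the visited sites. These choices are made from the pattern alone.

A hub adjacent to a plain site has exactly two sites and contains at least two steps, because every visit to the plain site uses both of its hubs. There are at least as many such hubs as plain sites. Each supplies one edge of $E$, and at least $V-b-g$ of these edges lie in $T$.

For each of these edges of $T$, retain two of its factors in (10), and bound all other factors by $w$. Since the factors are nonnegative integers,
$$
\prod_{t=1}^{2m}k_{\mathsf c_t}(x_{i_{t-1}},x_{i_t})\le w^{2m-2V+2b+2g}\prod_{e\in T}k_e^2\prod_{e\in E}k_e^{1/2},
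$$
where $k_e$ is the factor belonging to step $e$.

Apply the Cauchy–Schwarz inequality to the two products. Removing the leaves of $T$ one at a time and using (8) gives
$$
\mathbb E\prod_{e\in T}k_e^4\le C^V2^{-m(V-1)}\prod_{e\in T}|\mathsf c_e|.
$$
Hubs of the same color have no common site, so $\sum_{\mathsf c}\operatorname{rk}E_{\mathsf c}=V-1+g$. Expanding each $k_e$ over shapes and using Lemma 2 gives
$$
\mathbb E\prod_{e\in E}k_e\le2^{-m(V-1)-Ug}\prod_{e\in E}|\mathsf c_e|.
$$
A coloring with the given pattern is determined by its values on $E$. By (6), the sum of $\prod_E|\mathsf c_e|$ over these colorings is at most $M^{V-1+g}$. There are at most $n^V$ choices of indices. One pattern therefore contributes to the sum in (10) at most
$$
2^m(C\lambda M)^V\,w^{2m-2V+2b+2g}\,M^g\,2^{-Ug/2}.\tag{12}
$$

**Summation.** Put $p=2(m+1-V)$, so that $0\le p\le2m$. Since $b\le12m+2$ and $w\le M$, the product of (11) and (12) is at most
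$$
2^m(m+1)^{C_1(g+1)}\,2^{-Ug/2}(C\lambda M)^V(bw)^p,
$$
where $C_1$ depends only on $d$ and not on $U$. Take $C_0=8C_1$. Then $(m+1)^{C_1g}\le2^{Ug/8}$.

By (6), $mw/U\le2M$. Using $1+y\le100e^{y/100}$ and $e^{0.12}<2^{1/4}$,
$$
(bw)^p\le(2M)^p(1+bU/m)^{2m}\le(2M)^p100^{2m}e^{(6g+2)U/50}\le C^mM^p2^{Ug/4}.
$$
The remaining factor $2^{-Ug/8}$ is summable in $g$. As $n^2M^2\le C^m$, inequality (10) becomes
$$
\mathbb E\varrho(\mathcal B)^{2m+2}\le C^m\sum_{V\le m+1}(\lambda M)^VM^{2(m+1-V)}\le(C\eta)^{2m+2}.\qquad∎
$$

### 4.3. Boxes of nearby shapes

Three standard inequalities are needed. Each holds for all $t>0$.

**(B1)** *Bernstein* [6, Chapter 2]. If the real variables $\xi_i$ are independent and $\sum_i\mathbb E|\xi_i|^k\le k!\,vb^{k-2}/2$ for all integers $k\ge2$, then
$$
\mathbb P\Big\{\Big|\sum_i(\xi_i-\mathbb E\xi_i)\Big|>\sqrt{2vt}+bt\Big\}\le2e^{-t}.
$$

**(B2)** *Matrix Bernstein* [25]. If the $Y_i$ are independent, centered, symmetric $N\times N$ matrices with $\|Y_i\|\le b$ and $\|\sum_i\mathbb EY_i^2\|\le v$, then
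$$
\mathbb P\Big\{\Big\|\sum_iY_i\Big\|>\sqrt{2vt}+bt\Big\}\le2Ne^{-t}.
$$

**(B3)** *Talagrand–Bousquet* [6, Chapter 12]. Let the $x_i$ be independent and identically distributed. Let $Y=\sup_\varphi|\sum_i\varphi(x_i)|$ over a countable class of centered functions with $|\varphi|\le b$ and $n\mathbb E\varphi^2\le v$. Then
$$
\mathbb P\{Y>2\mathbb EY+\sqrt{2vt}+2bt\}\le e^{-t}.
$$

By integration, a tail bound of the form $\mathbb P\{|\xi|>\sqrt{2vt}+bt\}\le e^{Cm-t}$ implies $[\xi]_m\le C'(\sqrt{vm}+bm)$.

**Lemma 4.** *For a separated system, $[\|\mathcal D_1\mathcal D_2Z\|]_m\le C\eta$.*

*Proof.* First let $d\ge3$. The summands of $\mathcal D_1\mathcal D_2S$ are positive semidefinite with norm at most $b=4U^2(m+1)^{d-3}$. So (B2) applies with $v=b\lambda$ and $N\le\kappa D_m$. It gives the bound $C(\sqrt{\lambda bm}+bm)$, which suffices because $U^2\le Cm$.

Now let $d=2$, so that $\eta\asymp\sqrt{\lambda m}+m$. We begin with a fixed unit vector $u$. Identify a shape with its first coordinate $j$. Put $F_j=\sum_R|u_R|1_R$ and $\theta_j^2=\sum_R|u_R|^2$, both sums being over the boxes of shape $j$. Then
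$$
F_j\le\theta_j,\qquad\int F_j^2=2^{-m}\theta_j^2,\qquad\int F_j^2F_{j+l}^2\le2^{-m-l}\theta_j^2\theta_{j+l}^2.
$$
Consider a product of $2k\ge4$ such functions, with smallest index $j$ and largest index $j+l$. Apply Cauchy–Schwarz to the product of the two extreme factors and to one further factor, and bound the rest uniformly. The integral is then at most $2^{-m-l/2}$ times the product of the corresponding $\theta$'s. Since $\sum_j\theta_j^2=1$,
$$
\begin{aligned}
n\int(u^\top a)^{2k}&\le\lambda\sum_{l\ge0}2^{-l/2}\sum_j(\theta_j+\cdots+\theta_{j+l})^{2k}\\
&\le\lambda\sum_{l\ge0}2^{-l/2}(l+1)^{k+1}\le\lambda C^kk!.
\end{aligned}
$$
By (B1),
$$
\mathbb P\{|u^\top Zu|>C(\sqrt{\lambda t}+t)\}\le2e^{-t}.\tag{13}
$$

Suppose a run meets $[0,m]$ in $[j_-,j_+]$. Every box of that color lies in a unique box of shape $(j_-,m-j_+)$. Hence $\mathcal D_1Z$ is block diagonal with at most $(m+1)2^m$ blocks. Each block involves at most $2U2^{2U}\le(m+1)^C$ boxes. Let $Z_0$ be one block and $a_0$ the corresponding part of $a$. As $|a_0|^2\le2U$, (B2) gives
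$$
\mathbb E\|Z_0\|\le C\big(\sqrt{\lambda U\log(m+1)}+U\log(m+1)\big)\le C\eta.\tag{14}
$$

Split a unit vector of this block as $u=u'+u''$, where $u'$ retains the subvectors with $|u_R|>m^{-1/4}$. There are at most $\sqrt m$ of these, and
$$
u^\top Z_0u=u'^\top Z_0u'+(u+u')^\top Z_0u''.
$$
Thus $\|Z_0\|\le Y_1+2Y_2$. Here $Y_1$ is the largest norm of a principal submatrix of $Z_0$ on at most $\sqrt m$ boxes, and
$$
Y_2=\sup\{|u^\top Z_0z|:\ |u|\le1,\ |z|\le1,\ \max_R|z_R|\le m^{-1/4}\}.
$$

There are at most $e^{Cm}$ such sets of boxes. For each, the unit sphere has a $1/4$-net with at most $9^{\kappa\sqrt m}$ points, and the norm is at most twice the largest absolute value of the quadratic form on the net. A union bound in (13) gives $[Y_1]_m\le C\eta$.

In the definition of $Y_2$, we have $|z^\top a_0|\le2Um^{-1/4}$ and $|u^\top a_0|\le\sqrt{2U}$. Since $U^{3/2}m^{-1/4}\le C$, the functions $\varphi=(u^\top a_0)(z^\top a_0)$ satisfy $|\varphi|\le C$ and $n\mathbb E\varphi^2\le C\lambda$. Center them and apply (B3) to a countable dense subclass. With (14), this gives $[Y_2]_m\le C\eta$.

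Taking the maximum over the blocks costs at most $\{(m+1)2^m\}^{1/m}\le4$ in the norm $[\cdot]_m$. Finally, $\|\mathcal D_1\mathcal D_2Z\|\le\|\mathcal D_1Z\|$. ∎

### 4.4. Latin hypercubes

The next lemma compares the two designs in any norm. It uses conditional expectation in the manner of Hoeffding's comparison of sampling with and without replacement [13].

**Lemma 5.** *Let $x_1,\dots,x_n$ be a Latin hypercube and let $u_1,\dots,u_n$ be independent uniform points. For $q\ge1$ and any bounded measurable map $F$ from $\Omega$ into a finite-dimensional normed space,*
$$
\Big[\Big\|\sum_iF(x_i)\Big\|\Big]_q\le3^d\Big[\Big\|\sum_iF(u_i)\Big\|\Big]_q .
$$

*Proof.* Consider one coordinate, and divide $[0,1)$ into $n$ equal bins. In each bin occupied by the $u_i$, select one occupant at random and assign its index to that bin. Assign the unselected indices to the empty bins by a uniform random bijection. By symmetry, the resulting permutation $\pi$ is uniform. Given $\pi$, an index is selected with probability $p=1-(1-1/n)^n$. Given also that $i$ is unselected, the bin of $u_i$ is uniform among the bins other than $\pi(i)$.

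Put $\theta=(1-p)/\{p(n-1)\}\le1$. For each selected index, independently with probability $1-\theta$, set $x_i=u_i$. In all other cases draw $x_i$ afresh, uniformly in bin $\pi(i)$. The positions of the $x_i$ within their bins are independent, uniform and independent of all the discrete choices. So $x$ is one coordinate of a Latin hypercube. By the choice of $\theta$, the law of $u_i$ given $x$ is
$$
\rho\,\delta_{x_i}+(1-\rho)\operatorname{Unif}[0,1),\qquad\rho=1-(1-1/n)^{n-1}\ge1/2.
$$

Carry out this construction independently in each coordinate. Let $E_\nu$ integrate out coordinate $\nu$. Then $\mathbb E\{F(u_i)\mid X\}=(LF)(x_i)$, where
$$
L=\prod_\nu\{\rho I+(1-\rho)E_\nu\},\qquad L^{-1}=\prod_\nu\{\rho^{-1}I-(\rho^{-1}-1)E_\nu\}.
$$
Hence $\sum_iF(x_i)=\mathbb E\{\sum_i(L^{-1}F)(u_i)\mid X\}$.

Expand $L^{-1}$ in the products $E_A=\prod_{\nu\in A}E_\nu$. The absolute values of the coefficients sum to $(2/\rho-1)^d\le3^d$. Each $\sum_i(E_AF)(u_i)$ is a conditional expectation of $\sum_iF(u_i)$. Jensen's inequality and the triangle inequality complete the proof. ∎

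### 4.5. Numeric accuracy of the multi-step emulator

Combining these lemmas gives the concentration inequality.

**Theorem 4.1.** *Let $d\ge2$, let $\psi$ be any box system of level $m\ge1$ with constant $\kappa$, and let $X$ be a random design with $n\le4^m$ sites. Then*
$$
\big(\mathbb E\|G-I\|^m\big)^{1/m}\le C_{d,\kappa}\Big(\sqrt{D_m/n}+D_m/n\Big).
$$

*Proof.* Take independent sites and a separated system, and put $z=[\|Z\|]_m<\infty$. Write
$$
Z=(Z-\mathcal D_1Z)+\mathcal D_1(Z-\mathcal D_2Z)+\mathcal D_1\mathcal D_2Z.
$$
Since $\|S\|\le\lambda+\|Z\|$, inequality (7) and Lemmas 3 and 4 give $z\le C\eta+C\sqrt{M(\lambda+z)}$. It follows that $z\le C\eta$.

For a general system, divide the shapes into nine classes according to the residues of $\lfloor j_1/U\rfloor$ and $\lfloor j_2/U\rfloor$ modulo 3. The union of any two classes gives a separated system, because it omits a residue in each of the two coordinates. Each of the 81 blocks of $Z$ therefore obeys the bound, and so does $Z$.

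The claim for independent sites now follows from $G-I=\kappa Z/\lambda$ and $M/\lambda=D_m/n$. For Latin hypercubes, apply Lemma 5 to $F=\psi\psi^\top-I$. ∎

Let $G_l$ be the matrix $G$ for the basis of $\mathcal V_l$. Call a design *stable* if, with $m=m(n)$,
$$
\|G_l-I\|\le\frac{D_l}{2D_m}\qquad\text{for all }l\ge m.\tag{15}
$$
As in [12], a tilde marks a computed quantity.

**Theorem 4.2.** *For every $\beta>0$ there is $K_0(d,r,\beta)$ such that, for fixed $K\ge K_0$ and all large $n$, a random design is stable with probability at least $1-n^{-\beta}$. On a stable design, $G_{m(n)}$ has condition number at most three. If each step of (3) is computed with an error of Euclidean norm at most $\delta$, then*
$$
\|\tilde{\mathcal Q}^ky-\mathcal Qy\|_2\le2^{1/2-k}\|y\|_X+2\delta.\tag{16}
$$

*Proof.* Put $t=2\cdot4^\beta$. By (2), Theorem 4.1 applies at every level $l\ge m$. Markov's inequality shows that
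$$
\|G_l-I\|\le tC_{d,\kappa}(K^{-1/2}+K^{-1})D_l/D_m
$$
except with probability $t^{-l}$. These probabilities sum to at most $2t^{-m}\le n^{-\beta}$. For large $K$ this proves (15), and in particular $\|G_m-I\|\le1/2$.

Let $\alpha$ be the coefficient vector of $\mathcal Qy$. Then $|\alpha|\le\sqrt2\|\mathcal Qy\|_X\le\sqrt2\|y\|_X$. An exact step of (3) multiplies the coefficient error by $I-G_m$. Thus $|\tilde\alpha^k-\alpha|\le\frac12|\tilde\alpha^{k-1}-\alpha|+\delta$. Summing this recursion and using orthonormality gives (16). ∎

## 5. Nominal accuracy

The arguments in this section are deterministic. They show that every stable design attains the lower bounds of Section 3. Throughout, $m=m(n)$ and $n$ is large enough for (2).

### 5.1. A sampling inequality

Write $f_l=\sum_{|j|_1=l}\Delta_jf$, and let $f_{\le m}=\sum_{l\le m}f_l$ be the projection of $f$ onto $\mathcal V_m$.

**Lemma 6.** *Let $X$ be stable and $1/2<\sigma<r$. For $f\in H^\sigma_{\rm mix}$, the remainder $t=f-f_{\le m}$ satisfies*
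$$
\|t\|_2+\|t\|_X+n^{-1/2}\|t\|_\infty\le Ch_n^\sigma\|f\|_{(\sigma)}.
$$

*Proof.* Extend a univariate $g\in H^\sigma(0,1)$ to the line. Split it into parts $g_k$ with frequencies $|\omega|<1$ for $k=0$ and $2^{k-1}\le|\omega|<2^k$ for $k\ge1$. Local polynomial approximation gives
$$
\|\Delta_lg_k\|_2\le C\min\{1,2^{r(k-l)}\}\|g_k\|_{L_2(\mathbb R)}.
$$
Since $0<\sigma<r$, Young's convolution inequality yields $\sum_l4^{\sigma l}\|\Delta_lg\|_2^2\le C\|g\|_{H^\sigma}^2$. Taking tensor products,
$$
\sum_j4^{\sigma|j|_1}\|\Delta_jf\|_2^2\le C\|f\|_{(\sigma)}^2,\qquad\text{so}\qquad\|f_l\|_2\le C2^{-\sigma l}\|f\|_{(\sigma)}.
$$

By (1), the series $\sum_lf_l$ converges uniformly. Its sum is continuous from the upper orthant and equals the continuous function $f$ almost everywhere. It therefore equals $f$ everywhere.

For $l>m$, relations (1), (2) and (15) give
$$
\|f_l\|_2+\|f_l\|_X+n^{-1/2}\|f_l\|_\infty\le C(D_l/D_m)^{1/2}\,2^{-\sigma l}\|f\|_{(\sigma)}.
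$$
Now $D_{m+u}/D_m\le2^u(u+1)^{d-1}$ and $\sigma>1/2$. The sum over $l>m$ is thus at most $C2^{-\sigma m}\|f\|_{(\sigma)}$, and (2) finishes the proof. ∎

**Theorem 5.1.** *Under the assumptions of Lemma 6,*
$$
\|f\|_2+n^{-1/2}\|f\|_\infty\le C\big(\|f\|_X+h_n^\sigma\|f\|_{(\sigma)}\big).
$$

*Proof.* By (15), $\|f_{\le m}\|_2\le\sqrt2(\|f\|_X+\|t\|_X)$. Combine this with (1) and Lemma 6. ∎

### 5.2. Error bound for the kriging interpolator

The main result follows.

**Theorem 5.2.** *Let Assumption 1 hold and let $\beta>0$. Let $X$ be a Latin hypercube or a sample of $n$ independent uniform sites. For all large $n$, with probability at least $1-n^{-\beta}$,*
$$
\sup_{\|f\|_\Phi\le1}\|f-\mathcal Pf\|_2\le C\,\frac{(\log n)^{s(d-1)}}{n^s}
$$
*and*
$$
\int_\Omega v_X\le\sup_{\Omega}v_X\le C\,\frac{(\log n)^{2s(d-1)}}{n^{2s-1}}.
$$
*On this event, each of the three quantities is at most a constant times its infimum over all designs with $n$ sites.*

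*Proof.* Fix $r>s$ and $K=K_0(d,r,\beta)$. By Theorem 4.2, $X$ is stable with the stated probability. Theorem 5.1 then gives $\|g\|_2+n^{-1/2}\|g\|_\infty\le Ch_n^s\|g\|_\Phi$ for every $g$ in the native space that vanishes on $X$. The bounds follow from (4), and their optimality from Proposition 3.1. ∎

Independent sites are nested automatically. Taking $\beta=2$ and applying the Borel–Cantelli lemma gives the following.

**Corollary 1.** *For almost every sequence of independent uniform points, the nested designs $\{x_1,\dots,x_n\}$ satisfy the bounds of Theorem 5.2 for all sufficiently large $n$.*

### 5.3. Error bound for the multi-step emulator

The emulator (3) achieves the same orders without a dense linear system and without knowledge of the smoothness.

**Theorem 5.3.** *Let $X$ be stable and let $y_i=f(x_i)+\varepsilon_i$, where the data errors $\varepsilon_i$ are arbitrary. Perform $k=\lceil r\log_2n\rceil$ steps of (3), each with error at most $\delta$. This takes $O(n\log^dn)$ arithmetic operations. For every $\sigma\in(1/2,r)$ with $f\in H^\sigma_{\rm mix}$,*
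$$
\|f-\tilde{\mathcal Q}^ky\|_2+n^{-1/2}\|f-\tilde{\mathcal Q}^ky\|_\infty\le C\big(h_n^\sigma\|f\|_{(\sigma)}+\|\varepsilon\|_X+\delta\big).
$$

*Proof.* The operation count follows from Section 2. Least squares reproduces $\mathcal V_m$ and does not increase $\|\cdot\|_X$. So (15) gives
$$
\|\mathcal Qy-f_{\le m}\|_2\le\sqrt2\big(\|f-f_{\le m}\|_X+\|\varepsilon\|_X\big).
$$
Add (16), noting that $2^{-k}\le n^{-r}\le Ch_n^\sigma$ and $\|y\|_X\le C\|f\|_{(\sigma)}+\|\varepsilon\|_X$. Since $\tilde{\mathcal Q}^ky-f_{\le m}\in\mathcal V_m$, inequality (1) bounds its supremum as well. Lemma 6 controls all the terms involving $f-f_{\le m}$. ∎

## 6. Examples

First, consider the product Matérn kernel with smoothness parameter $5/2$ in five dimensions, for which $s=3$. The previous bound for independent sites was $n^{-3}\log^{15}n$, and Smolyak's algorithm gives $n^{-3}\log^{14}n$. By Theorem 5.2, both kinds of random design give the optimal order $n^{-3}\log^{12}n$.

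Next, the power exponential kernel $\exp(-\sum_\nu\theta_\nu|x_\nu|^p)$ of [22], with $\theta_\nu>0$ and $0<p<2$, satisfies Assumption 1 with $s=(p+1)/2$. For $p=1$ and $d=2$, the worst-case $L_2$ error on independent sites has order $n^{-1}\log n$, which is optimal. For $d=1$ the optimal order is $n^{-1}$. A bump supported in the largest gap shows that the error on independent sites is then still at least of order $n^{-1}\log n$. So the condition $d\ge2$ cannot be removed.

Finally, consider the trigonometric spaces $\mathcal T_N$. Take $r=2$, $\sigma=1$ and $N=\lfloor c/h_n\rfloor$ with $c$ small. Then $\dim\mathcal T_N\asymp n$. On a stable design, Lemma 6 and (5) with $s=1$ give $\|t\|_2+\|t\|_X\le\|f\|_2/10$ for $f\in\mathcal T_N$. Together with (15), this yields
$$
\tfrac12\|f\|_2\le\|f\|_X\le2\|f\|_2,\qquad f\in\mathcal T_N.
$$
Thus trigonometric regression on a hyperbolic cross is uniformly well conditioned with a bounded number of random runs per coefficient.

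## 7. Discussion

We have shown that, for product kernels of finite smoothness, no choice of sites improves on an ordinary Latin hypercube by more than a constant factor in worst-case $L_2$ error, integrated variance or maximum variance. The same holds for independent sites in two or more dimensions. On these designs there is also no conflict between the nominal and numeric errors of [12], since the emulator (3) combines the optimal order with a bounded condition number and nearly linear cost.

Several questions remain. First, the results concern fixed $d$ and large $n$. The constants in the proofs grow rapidly with $d$, so optimizing a design may still be valuable at moderate sample sizes. Second, Lemma 5 does not cover scrambled nets or maximin Latin hypercubes, for which a different comparison would be needed. Third, the cost bound applies to the multi-step emulator and not to the exact kriging interpolator. Finally, the Gaussian kernel lies outside Assumption 1 and is not addressed here.
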